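\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Afr}{\mathfrak A}
\newcommand{\Bfr}{\mathfrak B}
\newcommand{\Pfr}{\mathfrak P}
\newcommand{\Qfr}{\mathfrak Q}
\newcommand{\ofr}{\mathfrak o}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\KK}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\JJ}{\mathbf J}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}

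\title{Clifford theory and character formulas\\
for the discrete series of $\GL(N)$ over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Broussous's formulas for the character of a
discrete series representation of $\GL(N,F)$ at minimal elliptic elements.
It starts from the definition of the character and uses no
pseudo-coefficient, orbital integral or resolution. It yields a formula valid
for every irreducible smooth representation. An independent appendix proves the
transfer principle for pseudo-coefficients without the Plancherel formula.
\end{abstract}

\section*{Introduction}

Let $F$ be a non-archimedean local field, of any characteristic, and let $\pi$
be a discrete series representation of $G=\GL(N,F)$ of positive level. Its
Bushnell--Kutzko type involves a field extension $E/F$. Broussous
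([Br], Theorems 11.7 and 12.5) expressed the character $\Theta_\pi$ in terms of
the type, by a formula of Frobenius shape, in two situations:

\medskip
(i) $E/F$ is unramified, and the element is close to a root of unity of order
$q_F^N-1$;

\smallskip
(ii) $E/F$ is totally ramified, the order of the type is minimal, and the
element is close to a power, prime to $N$, of a prime element of that order.
\medskip

Our purpose is to prove both formulas (Theorem \ref{main}) by one short argument.
In each case the element $g$ is minimal and normalizes a hereditary order $\Afr$.
The argument consists of three observations.

\medskip
-- The element $g$ permutes the isotypic components of $\pi$ under $U^1(\Afr)$.
Only those that it stabilizes contribute to $\Theta_\pi(g)$.

\smallskip
-- An irreducible representation of $U^1(\Afr)$ that is fixed by $g$ contains a
simple character attached to $\Afr$ (Proposition \ref{key}).

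\smallskip
-- The simple characters attached to $\Afr$ that occur in $\pi$ are conjugate.
\medskip

\noindent So $\Theta_\pi(g)$ is the trace of $g$ on a representation induced from
the isotypic space of one simple character (Theorem \ref{general}). This explains
why a Frobenius formula holds although $\pi$ need not be compactly induced.
Square integrability serves only at the end, to identify that isotypic space.

\medskip
I know of two earlier proofs. That of [Br] follows an idea of Henniart. It carries
Kottwitz's pseudo-coefficient [Ko] through a Hecke algebra isomorphism, controls
tempered representations by the Plancherel theory of [BHK], applies the theorem
of Kazhdan and Badulescu expressing $\Theta_\pi$ as an orbital integral, and
evaluates that integral in each case, with the help of Alvis--Curtis duality in
case (i). Broussous and Schneider [BS] obtain a pseudo-coefficient from a
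resolution of $\pi$ by a coefficient system on the building, and then apply the
same theorem of Kazhdan and Badulescu. Our proof of the formulas needs none of
these tools. It rests on the standard properties of simple characters and types
in [BK], on which both earlier proofs are also built. On the other hand, [BS]
contains a Lefschetz formula at non-minimal elliptic elements, about which we say
nothing. For level zero, see [SZ2] and [BH2].

Several of our ingredients are borrowed. The first observation is a familiar
device of Clifford theory. The second is proved by the refinement process of
[BK] \S8.1; it borrows a computation with derived strata that can also be found
in [SkS]. What we add is the remark that invariance under a minimal element forces
every derived stratum to come from a field. The process then never splits and
never changes the order, just as for a division algebra [Br0]. The isotypic
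spaces of \S5 are known ([ScZ], [BS] \S XI), but we include their short
determination.

\medskip
The facts quoted about simple characters are stated in \S1, and \S2 contains an
elementary lemma on minimal elements. The key proposition is proved in \S3 and
the general formula in \S4. The formulas of [Br] follow in \S5. Appendix A, which
is not used elsewhere, treats the remaining result of [Br], the transfer of
pseudo-coefficients.

\setcounter{section}{-1}
\section{Notation}

For a local field $K$, the symbols $\ofr_K$, $\pfr_K$, $k_K$, $q_K$, $\varpi_K$,
$v_K$ have their usual meaning. Let $V$ be an $F$-space of dimension $N\geq2$,
$A=\End_F(V)$ and $G=A^\times$. For a hereditary order $\Afr$ of $A$, we write
$\Pfr$ for its radical, $U(\Afr)$ for its unit group, $\KK(\Afr)$ for its
normalizer in $G$, and $U^m=U^m(\Afr)=1+\Pfr^m$ for $m\geq1$.

Fix a character $\psi$ of $F$, trivial on $\pfr_F$ but not on $\ofr_F$, and put
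$\psi_c(x)=\psi(\tr(c(x-1)))$. Then $c\mapsto\psi_c$ identifies
$\Pfr^{-m}/\Pfr^{1-m}$ with the dual of $U^m/U^{m+1}$, on which $U^1$ acts
trivially.

Representations are smooth and complex. We put $\xi^x(h)=\xi(xhx^{-1})$, and
$\VV^\xi$ denotes an isotypic space. Recall that two irreducible representations
of compact open subgroups intertwine in a group if they occur in the same
irreducible representation of that group. The character $\Theta_\pi$ of an
irreducible representation of $G$ is a locally constant function on the regular
semisimple set [HC].

\section{Simple characters}

Let $[\Afr,n,m,\beta]$ be a simple stratum, $0\leq m<n$. Put $E=F[\beta]$,
$B=\End_E(V)$, $\Bfr=\Afr\cap B$ and $\Qfr=\Pfr\cap B$. One has
$\Qfr^k=\Pfr^k\cap B$, $\KK(\Bfr)=\KK(\Afr)\cap B^\times$ and
$\KK(\Afr)=U(\Afr)\KK(\Bfr)$. Chapter 3 of [BK] defines groups
\[
U^1(\Bfr)\subset H^1(\beta)\subset J^1\subset U^1,\qquad
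J=U(\Bfr)J^1,\qquad H^k(\beta)=H^1(\beta)\cap U^k,
\]
and a set $\Cc(\Afr,m,\beta)$ of characters of $H^{m+1}(\beta)$. The group
$\JJ=\KK(\Bfr)J^1$ normalizes each of these characters ([BK] (3.3.1)). For
$m=n-1$ the set consists of the character $\psi_\beta$ of $U^n$.

A \emph{simple character attached to $\Afr$} is an element of some
$\Cc(\Afr,0,\beta)$, or the trivial character of $U^1$. In the latter case one
sets $E=F$ and $H^1=J^1=U^1$. We use the following facts, in the first three of
which $m\geq1$.

\medskip
(a) \emph{Change of level} ([BK] (3.1.9), (3.3.18), (3.3.20), (3.3.21)).
Restriction maps $\Cc(\Afr,m-1,\beta)$ onto $\Cc(\Afr,m,\beta)$. If
$[\Afr,n,m-1,\beta']$ is simple and $\beta'-\beta\in\Pfr^{-m}$, then
$H^m(\beta')=H^m(\beta)$ and
\[
\Cc(\Afr,m-1,\beta')=\Cc(\Afr,m-1,\beta)\,\psi_{\beta'-\beta}.
\]

(b) \emph{Intertwining} ([BK] (3.3.2), (3.3.9), with (1.4.9)). Let $\Omega$ be
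the group of $x\in U^1$ such that $x^{-1}\beta x-\beta\in\Pfr^{-m}$. The
intertwining of a character in $\Cc(\Afr,m,\beta)$ is contained in
$J^1\Omega B^\times\Omega J^1$. Each $x\in\Omega$ normalizes $H^m(\beta)$, and
\[
\theta^x=\theta\,\psi_{x^{-1}\beta x-\beta}\qquad
\text{for }\theta\in\Cc(\Afr,m-1,\beta).
\]

(c) \emph{Refinement} ([BK] (1.3.4), (2.2.8), (2.4.1)). A pure stratum is
equivalent to a simple one. Let $s:A\to B$ be a tame corestriction and
$c\in\Pfr^{-m}$. The restriction of $\psi_c$ to $U^m(\Bfr)$ is the character
attached to $s(c)\in\Qfr^{-m}/\Qfr^{1-m}$. Suppose that $s(c)+\Qfr^{1-m}$ meets a
field $L$ with $E\subset L\subset B$ and $L^\times\subset\KK(\Afr)$. Then there
is a simple stratum $[\Afr,n,m-1,\beta']$ with
$\beta'\equiv\beta+c\pmod{\Pfr^{1-m}}$. (If $s(c)\in\Qfr^{1-m}$, then
$c\equiv\beta z-z\beta$ for some $z\in\Pfr$ by [BK] (1.4.10), and one takes
$\beta'=(1+z)^{-1}\beta(1+z)$.)

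\medskip
(d) \emph{Intertwining implies conjugacy} ([BK] (3.3.2), (3.5.11); [BH1] \S1).
A simple character attached to $\Afr$ has intertwining $J^1B^\times J^1$. Two
simple characters attached to $\Afr$ that intertwine in $G$ are conjugate under
$U(\Afr)$.

\section{Minimal elements}

In \S\S2--4 we fix $\gamma\in G$ such that $L=F[\gamma]$ is a field of degree $N$
and $\gamma$ is \emph{minimal} over $F$. This means that $v=v_L(\gamma)$ is prime
to $e(L/F)$, and that the class of $\varpi_F^{-v}\gamma^{e(L/F)}$ generates
$k_L/k_F$. We identify $V$ with $L$ and let $\Afr$ be the order of the lattice
chain $(\pfr_L^k)_k$. It is the only hereditary order normalized by $\gamma$
([BK] (1.5.6)).

\begin{lemma}\label{minimal}
Let $b\in\gamma U^1$. Then $F[b]$ is a field of degree $N$ and
$F[b]^\times\subset\KK(\Afr)$. If $c\in\Pfr^k$ satisfies
$bcb^{-1}\equiv c\pmod{\Pfr^{k+1}}$, then $c\in F[b]+\Pfr^{k+1}$.
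\end{lemma}

\begin{proof}
The ring $\gr A=\bigoplus_k\Pfr^k/\Pfr^{k+1}$ acts faithfully on
$\gr L=\bigoplus_k\pfr_L^k/\pfr_L^{k+1}$, so $\gr L$ is its own commutant in
$\gr A$. By minimality, $\gr L$ is generated over $\gr F$ by the leading term of
$\gamma$, which is also that of $b$. The commutative ring $\gr F[b]$ thus contains
$\gr L$, and so equals it. It follows that $F[b]$ has dimension $N$ and that its
non-zero elements lie in $L^\times U^1\subset\KK(\Afr)$. Finally, the class of $c$
commutes with $\gr L$, so it lies in $\gr L=\gr F[b]$.
\end{proof}

\section{Representations of $U^1(\Afr)$ fixed by a minimal element}

\begin{proposition}\label{key}
An irreducible representation $\rho$ of $U^1$ with $\rho^\gamma\simeq\rho$
contains a simple character attached to $\Afr$.
\end{proposition}

\begin{proof}
We may assume $\rho$ non-trivial. Let $n\geq1$ be the largest integer such that
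$\rho$ is non-trivial on $U^n$. By Schur's lemma $U^n$ acts through a character
$\psi_c$, and $\gamma$ fixes this character. By Lemma \ref{minimal} we may take
$c\in F[\gamma]$. The stratum $[\Afr,n,n-1,c]$ is then pure, hence equivalent to
a simple stratum $[\Afr,n,n-1,\beta]$, and $\rho$ contains
$\psi_\beta\in\Cc(\Afr,n-1,\beta)$.

Now suppose that $\rho$ contains $\vartheta\in\Cc(\Afr,m,\beta)$, for a simple
stratum $[\Afr,n,m,\beta]$ with $m\geq1$. It suffices to deduce the same
statement for $m-1$. Extend $\vartheta$ to $\theta\in\Cc(\Afr,m-1,\beta)$. Since
$H^m(\beta)/H^{m+1}(\beta)$ embeds in $U^m/U^{m+1}$, the representation $\rho$
contains a character of $H^m(\beta)$ of the form
\[
\xi=\theta\psi_c,\qquad c\in\Pfr^{-m}.
\]
It also contains $\xi^\gamma$, so $\xi$ and $\xi^\gamma$ intertwine in $U^1$.
In other words, some $g\in\gamma U^1$ intertwines $\xi$ with itself. This $g$
intertwines $\vartheta$, and (b) gives
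\[
g=xby^{-1},\qquad x,y\in J^1\Omega,\quad b\in B^\times.
\]
As $x,y\in U^1$, we have $b\in\gamma U^1\cap B^\times\subset\KK(\Bfr)$.

We claim that $\xi^x=\xi$ on $U^m(\Bfr)$ for every $x\in J^1\Omega$. Since $U^1$
fixes $\psi_c$ and $J^1$ fixes $\theta$, we need only consider $\theta^x$ for
$x\in\Omega$. Then $x^{-1}\beta x-\beta\equiv\beta x-x\beta\pmod{\Pfr^{1-m}}$,
and $\tr((\beta x-x\beta)t)=0$ for all $t\in B$. So the claim follows from (b).

For $u\in U^m(\Bfr)$, put $h=yuy^{-1}$. Both $h$ and
$ghg^{-1}=x(bub^{-1})x^{-1}$ lie in $H^m(\beta)$, and the claim gives
\[
\xi(bub^{-1})=\xi(ghg^{-1})=\xi(h)=\xi(u).
\]
As $b$ fixes $\theta$, it fixes $\psi_c$ on $U^m(\Bfr)$. That is,
$b\,s(c)\,b^{-1}\equiv s(c)\pmod{\Qfr^{1-m}}$.

By Lemma \ref{minimal}, the coset $s(c)+\Qfr^{1-m}$ meets the field
$F[b]\subset B$, whose multiplicative group normalizes $\Afr$. This field has
degree $N$ and commutes with $E$, so it contains $E$. By (c) there is a simple
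stratum $[\Afr,n,m-1,\beta']$ with $\beta'\equiv\beta+c\pmod{\Pfr^{1-m}}$.
By (a), the character $\xi=\theta\psi_{\beta'-\beta}$ belongs to
$\Cc(\Afr,m-1,\beta')$.
\end{proof}

\section{A character formula for the irreducible representations of $\GL(N,F)$}

\begin{theorem}\label{general}
Let $(\pi,\VV)$ be an irreducible representation of $G$, and let
$g\in\gamma U^1$ be regular semisimple. If $\pi$ contains no simple character
attached to $\Afr$, then $\Theta_\pi(g)=0$. If it contains one, say $\theta$,
let $\Lambda$ be the representation of $\JJ$ on $\VV^\theta$. Then
\[
\Theta_\pi(g)=\sum_{x\in U(\Afr)/J}\Tr\Lambda(x^{-1}gx),
\]
where $\Tr\Lambda$ is extended by zero outside $\JJ$.
\end{theorem}

\begin{proof}
Put $\WW=0$ in the first case and $\WW=\sum_{x\in\KK(\Afr)}\pi(x)\VV^\theta$ in
the second. By (d), every simple character attached to $\Afr$ that occurs in
$\pi$ is conjugate to $\theta$. So in both cases $\WW$ is the sum of the
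$U^1$-isotypic components $\VV^\rho$ for which $\rho$ contains a simple character
attached to $\Afr$.

Take $k$ so large that $U^k$ acts trivially on $\WW$ and $\Theta_\pi$ is constant
on $gU^k$. Evaluating the character on the characteristic function of $gU^k$ gives
\[
\Theta_\pi(g)=\Tr\big(\pi(g),\VV^{U^k}\big).
\]
The element $g$ permutes the non-zero $U^1$-isotypic components of $\VV^{U^k}$
that lie outside $\WW$, and by Proposition \ref{key} it stabilizes none of them.
Hence $\Theta_\pi(g)=\Tr(\pi(g),\WW)$. This settles the first case.

In the second, (d) shows that the intertwining of $\theta$ in $\KK(\Afr)$ is
$\JJ$. The projectors on the spaces $\pi(x)\VV^\theta$, for
$x\in\KK(\Afr)/\JJ$, are therefore mutually orthogonal, and
$\WW\simeq\Ind_{\JJ}^{\KK(\Afr)}\Lambda$. Since $\KK(\Afr)/\JJ=U(\Afr)/J$, the
result is the formula for an induced character.
\end{proof}

\section{The two formulas for the discrete series}

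It remains to identify $\Lambda$. Let $\theta\in\Cc(\Afr,0,\beta)$, for any simple
stratum. We recall from [BK] (5.1.1), (5.1.8), (5.2.1) that there is a unique
irreducible representation $\eta$ of $J^1$ containing $\theta$, that its space of
intertwining operators at each $b\in B^\times$ has dimension one, and that a
$\beta$-extension is an extension $\kappa$ of $\eta$ to $J$ intertwined by all of
$B^\times$. If $(\pi,\VV)$ is an irreducible representation of $G$, we thus have
\[
\VV^\theta\simeq\kappa\otimes\tau,\qquad\tau=\Hom_{J^1}(\kappa,\VV),
\]
where $\tau$ is a representation of $J/J^1=U(\Bfr)/U^1(\Bfr)$. The next lemma is
proved by the method of [BK] (5.3.2).

\begin{lemma}\label{support}
Let $\tau_1,\tau_2$ be irreducible constituents of $\tau$. If $\Bfr$ is maximal,
they have the same cuspidal support. If $\Bfr$ is minimal and $\tau_1$ is
trivial, then so is $\tau_2$.
\end{lemma}

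\begin{proof}
Some $b\in G$ intertwines $\kappa\otimes\tau_1$ with $\kappa\otimes\tau_2$, and
by (d) we may take $b\in B^\times$. Restriction to $J^1\cap b^{-1}J^1b$ shows that
a non-zero intertwining operator has the form $S\otimes T$, where $S$ intertwines
$\eta$. Being unique up to a scalar, $S$ intertwines $\kappa$ too. Hence
\[
T\,\tau_1(x)=\tau_2(bxb^{-1})\,T\qquad
\text{for }x\in U(\Bfr)\cap b^{-1}U(\Bfr)b.
\]
If $\Bfr$ is maximal, we may take $b$ diagonal, by the Cartan decomposition.
Modulo $U^1(\Bfr)$, the pairs $(x,bxb^{-1})$ are then the pairs $(lu,lu^-)$ with
$l\in\bar L$, $u\in\bar U$, $u^-\in\bar U^-$, for two opposite parabolic
subgroups $\bar L\bar U$ and $\bar L\bar U^-$. So $T$ induces a non-zero
$\bar L$-map $(\tau_1)_{\bar U}\to\tau_2^{\bar U^-}$, and the cuspidal supports
agree. If $\Bfr$ is minimal, we may take $b$ monomial. Taking $x$ diagonal shows
that the characters $\tau_1,\tau_2$ differ by a permutation of the coordinates.
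\end{proof}

Now let $(J,\lambda)$ be a simple type of positive level, with simple character
$\theta\in\Cc(\Afr,0,\beta)$. Thus $J/J^1\simeq\GL(f,k_E)^e$ and
$\lambda=\kappa\otimes\sigma$, where $\sigma=\sigma_0^{\otimes e}$ with $\sigma_0$
cuspidal. Choose a maximal order $\Bfr_M\supset\Bfr$. Let $\Afr_M$, $J_M$,
$J_M^1$, $\theta_M$, $\kappa_M$ be the corresponding order, groups, simple
character and $\beta$-extension ([BK] (3.6), (5.2.3)). The image of
$J'=U(\Bfr)J_M^1$ in $\bar G=J_M/J_M^1\simeq\GL(ef,k_E)$ is a parabolic subgroup
$\bar P$. Put $\lambda'=\kappa_M|_{J'}\otimes\sigma$. Then $\lambda$ and $\lambda'$
have the same multiplicity in any representation of $G$ ([BK] (5.5.13)).

Let $K/E$ be unramified of degree $f$, and let $I$ be the standard Iwahori
subgroup of $G_K=\GL(e,K)$. By [BK] (5.6.6) and (7.7.1), there are
support-preserving unitary isomorphisms
\[
\Psi:\HH(G_K,\mathbf 1_I)\longrightarrow\HH(G,\lambda'),
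\]
which identify the finite Iwahori--Hecke algebra with
$\HH(J_M,\lambda')\simeq\HH(\bar G,\sigma)$, and the resulting equivalences of
categories $\EE_\Psi$ match the discrete series. A discrete series representation
$\pi$ containing $\lambda$ therefore corresponds to an unramified twist of the
Steinberg representation $\St_{G_K}$. Consequently:
\begin{equation}\label{sign}
\Hom_{J'}(\lambda',\pi)\text{ is the one-dimensional sign module of }
\HH(\bar G,\sigma).
\end{equation}
The constituent of $\Ind_{\bar P}^{\bar G}\sigma$ attached to the sign module is
the generalized Steinberg representation $\St(\sigma_0,e)$; see [SZ1]. In the
following statement, characters are again extended by zero.

\begin{theorem}\label{main}
Let $(\pi,\VV)$ be a discrete series representation containing $(J,\lambda)$.

\smallskip
{\rm(i)} Suppose $E/F$ unramified. Let $\zeta\in U(\Bfr_M)$ be a root of unity of
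order $q_F^N-1$ and let $u\in U^1(\Afr_M)$. Then
\[
\Theta_\pi(\zeta u)=\sum_{x\in U(\Afr_M)/J_M}
\Tr\big(\kappa_M\otimes\St(\sigma_0,e)\big)(x^{-1}\zeta u\,x).
\]

{\rm(ii)} Suppose $E/F$ totally ramified and $\Bfr$ minimal, and let $\Pi$ be a
prime element of $\Bfr$. The action of $\langle\Pi\rangle J$ on $\VV^\lambda$ is
an extension $\tilde\lambda$ of $\lambda$. If $\nu$ is prime to $N$, if
$u\in U^1(\Afr)$, and if $\Pi^{-\nu}u$ has separable characteristic polynomial,
then
\[
\Theta_\pi(\Pi^{-\nu}u)=\sum_{x\in U(\Afr)/J}
\Tr\tilde\lambda(x^{-1}\Pi^{-\nu}u\,x).
\]
\end{theorem}

\begin{proof}
(i) The element $\zeta$ generates an unramified extension of degree $N$, is
minimal, and normalizes $\Afr_M$. The characteristic polynomial of $\zeta u$ is
separable, since its reduction is. Theorem \ref{general} applies with
$\gamma=\zeta$ and the simple character $\theta_M$. Write
$\VV^{\theta_M}\simeq\kappa_M\otimes\tau$. By \eqref{sign},
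$\Hom_{\bar P}(\sigma,\tau)=\Hom_{J'}(\lambda',\pi)$ is the sign module. In
particular it is non-zero, so by Lemma \ref{support} every constituent of $\tau$
occurs in $\Ind_{\bar P}^{\bar G}\sigma$ and contributes to it. Hence
$\tau\simeq\St(\sigma_0,e)$.

\smallskip
(ii) Here $\Afr$ is a minimal order with prime element $\Pi$. So $F[\Pi]/F$ is
totally ramified of degree $N$, and $\gamma=\Pi^{-\nu}$ is a minimal generator of
it. As $\sigma_0$ is a character, $\lambda$ is itself a $\beta$-extension
([BK] (5.2.2)), and we may take $\kappa=\lambda$. By Lemma \ref{support} and
\eqref{sign}, $\VV^\theta=\VV^\lambda\simeq\lambda$. Since
$\JJ=\langle\Pi\rangle J$, we have $\Lambda=\tilde\lambda$, and Theorem
\ref{general} applies.
\end{proof}

\begin{remark}
These are Theorems 11.7 and 12.5 of [Br], where $u$ is required to lie in the
smaller group $H^1$. The second formula appears there with a factor
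$(\epsilon c)^\nu$. Here $\epsilon=(-1)^{e-1}$, and $c$ is the ratio of
$\Psi(\mathbf 1_{\Pi I})$, viewed in $\HH(G,\lambda)$, to the element with support
$\Pi J$ defined by $\tilde\lambda$, the volume of $J$ being $1$. The latter element
acts as the identity on $\Hom_J(\lambda,\pi)$. For $\pi=\EE_\Psi(\St_{G_K})$, the
former acts as $\Pi$ does on $\St_{G_K}^I$, namely by $\epsilon$. So $c=\epsilon$
and the factor equals $1$.
\end{remark}

\appendix
\section{The transfer of a pseudo-coefficient}

We prove Proposition 6.5 of [Br]. The construction is Henniart's, and the reduction
to a statement about tempered representations is as in [Br]. We obtain that
statement from the Cauchy--Schwarz inequality, by a comparison of $L^2$-norms in
the spirit of [BK] \S7.7.

Give $I$, $\ofr_K^\times$ and $\ofr_F^\times$ volume $1$, use quotient measures
modulo the centres, and put $T_w=\mathbf 1_{IwI}$. The unitary isomorphism $\Psi$
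commutes with the natural involutions ([BK] (5.6.19)), and $\Psi(T_w)$ has support
$J'wJ'$ for $w$ in the extended affine Weyl group. We use two classical facts.

\medskip
-- If $\mathsf c$ is a coefficient of an irreducible tempered representation of
$G$, the integral of $|\mathsf c|^2$ over $\{g:\log\|g\|\leq R\}$ grows at most
polynomially in $R$. Here $\|g\|$ is the largest absolute value of an entry of $g$
or $g^{-1}$ ([Wa] II.1.5, III.2).

\smallskip
-- An irreducible representation $\delta$ of $G_K$ with $\delta^I\neq0$ is
tempered if, for every translation $z$ in the extended affine Weyl group, the
eigenvalues of $T_z$ on $\delta^I$ have modulus at most $[IzI:I]^{1/2}$. This is
Casselman's criterion ([Wa] III.2.2, with [Ca] \S2).

\begin{lemma}\label{tempered}
If $\pi=\EE_\Psi(\delta)$ is irreducible and tempered, then $\delta$ is tempered.
\end{lemma}

\begin{proof}
An element $\phi$ of $\HH(G,\lambda')$ acts on
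$M=\Hom_{J'}(\lambda',\pi)=(\pi\otimes\check\lambda')^{J'}$ by
\begin{equation}\label{action}
\int_G\pi(g)\otimes\phi(g)\,dg.
\end{equation}
Take $\phi_k=\Psi(T_z)^k=\Psi(T_{z^k})$. Since $\Psi$ respects involutions and
supports, there is a constant $C$ such that
\[
\|\phi_k\|_2^2=\Tr\big((\phi_k\star\phi_k^*)(1)\big)
=C\,(T_{z^k}\star T_{z^{-k}})(1)=C\,[IzI:I]^k.
\]
On the support of $\phi_k$ we have $\log\|g\|=O(k)$. By \eqref{action} and
Cauchy--Schwarz, the matrix entries of $\Psi(T_z)^k$ on $M\simeq\delta^I$ are
$O(k^d[IzI:I]^{k/2})$ for some $d$. Taking $k$-th roots bounds the eigenvalues
as required.
\end{proof}

Let $\delta$ be an irreducible square-integrable representation of $G_K$ with
$\delta^I\neq0$. The hypotheses of [Br] \S6 provide a function
$F_0\in\HH(G_K,\mathbf 1_I)$ with the following property.

\medskip
\noindent$(*)$\quad If $\delta'$ is irreducible and tempered, and $F^\times$ acts
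by the same character on $\delta'$ and $\delta$, then $\Tr\delta'(F_0)$ is $1$ for
$\delta'\simeq\delta$ and $0$ otherwise.
\medskip

In fact any $I$-bi-invariant pseudo-coefficient $f_0$ of $\delta$ gives such a
function; for $\delta=\St_{G_K}$ one may take that of [Ko], Theorem 2$'$. Put
$e'=e(K/F)$, and let $F_0$ be $f_0/e'$ on $\{0\leq v_K\circ\det<ee'\}$ and zero
elsewhere. To check $(*)$ we may assume $\delta'^I\neq0$. The central characters
of $\delta'$ and $\delta$ then differ at $\varpi_K$ by an $e'$-th root of unity
$t$, and
\[
\delta'(F_0)=\frac{1+t+\dots+t^{e'-1}}{e'}
\int_{0\leq v_K(\det h)<e}f_0(h)\,\delta'(h)\,dh.
\]
This is $0$ if $t\neq1$, and $\delta'(f_0)$ if $t=1$.

\begin{proposition}
Let $F_0$ satisfy $(*)$, and let $\omega$ be the central character of
$\pi=\EE_\Psi(\delta)$. Then
\[
\varphi(g)=\int_{F^\times}\omega(z)\,\Tr\big(\Psi(F_0)(zg)\big)\,dz
\]
is a pseudo-coefficient of $\pi$.
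\end{proposition}

\begin{proof}
Let $\pi'$ be irreducible and tempered, with central character $\omega$. The
operator \eqref{action} for $\pi'$ and $\phi=\Psi(F_0)$ has trace
$\Tr\pi'(\varphi)$ on $\pi'\otimes\check\lambda'$, and its image lies in the
$J'$-invariants. So
\[
\Tr\pi'(\varphi)=\Tr\big(\Psi(F_0),\Hom_{J'}(\lambda',\pi')\big).
\]
This vanishes unless $\pi'=\EE_\Psi(\delta')$ for some $\delta'$, in which case it
equals $\Tr\delta'(F_0)$. By Lemma \ref{tempered}, $\delta'$ is tempered. The
function $\Psi(T_{\varpi_F})$ is a multiple of the translate by $\varpi_F$ of the
unit of $\HH(G,\lambda')$, so it acts by the same scalar for $\pi'$ and for $\pi$.
Hence $F^\times$ acts by the same character on $\delta'$ and $\delta$. By $(*)$,
$\Tr\pi'(\varphi)$ is $1$ if $\pi'\simeq\pi$ and $0$ otherwise.
\end{proof}

\begin{thebibliography}{BHK}

\bibitem[Br0]{Br0} P. Broussous, \emph{Extension du formalisme de Bushnell et
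Kutzko au cas d'une alg\`ebre \`a division}, Proc. London Math. Soc. 77 (1998),
292--326.

\bibitem[Br]{Br} P. Broussous, \emph{Transfert du pseudo-coefficient de Kottwitz
et formules de caract\`ere pour la s\'erie discr\`ete de $\GL(N)$ sur un corps
local}, Canad. J. Math. 66 (2014), 241--283. Numbering as in arXiv:1203.6788.

\bibitem[BS]{BS} P. Broussous and P. Schneider, \emph{Simple characters and
coefficient systems on the building}, arXiv:1402.2501. See also Broussous's
summary, arXiv:1503.03280.

\bibitem[BH1]{BH1} C.J. Bushnell and G. Henniart, \emph{Intertwining of simple
characters in $\GL(n)$}, Int. Math. Res. Not. (2013); arXiv:1107.1981.

\bibitem[BH2]{BH2} C.J. Bushnell and G. Henniart, \emph{Explicit functorial
correspondences for level zero representations of $p$-adic linear groups},
J. Number Theory 131 (2011), 309--331.

\bibitem[BHK]{BHK} C.J. Bushnell, G. Henniart and P.C. Kutzko, \emph{Types and
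explicit Plancherel formul\ae\ for reductive $p$-adic groups}, Clay Math. Proc.
13 (2011), 55--80.

\bibitem[BK]{BK} C.J. Bushnell and P.C. Kutzko, \emph{The admissible dual of
$\GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, Princeton, 1993.

\bibitem[Ca]{Ca} W. Casselman, \emph{The unramified principal series of $p$-adic
groups I}, Compositio Math. 40 (1980), 387--406.

\bibitem[HC]{HC} Harish-Chandra, \emph{A submersion principle and its
applications}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 95--102.

\bibitem[Ko]{Ko} R.E. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127
(1988), 629--646.

\bibitem[ScZ]{ScZ} P. Schneider and E.-W. Zink, \emph{$K$-types for the tempered
components of a $p$-adic general linear group}, J. reine angew. Math. 517 (1999),
161--208.

\bibitem[SZ1]{SZ1} A.J. Silberger and E.-W. Zink, \emph{The characters of the
generalized Steinberg representations of finite general linear groups on the
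regular elliptic set}, Trans. Amer. Math. Soc. 352 (2000), 3339--3356.

\bibitem[SZ2]{SZ2} A.J. Silberger and E.-W. Zink, \emph{An explicit matching
theorem for level zero discrete series of unit groups of $p$-adic simple
algebras}, J. reine angew. Math. 585 (2005), 173--235.

\bibitem[SkS]{SkS} D. Skodlerack and S. Stevens, \emph{Intertwining semisimple
characters for $p$-adic classical groups}, Nagoya Math. J. 238 (2020);
arXiv:1503.08882.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les
groupes $p$-adiques, d'apr\`es Harish-Chandra}, J. Inst. Math. Jussieu 2 (2003),
235--333.

\end{thebibliography}
\end{document}
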